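# Spin-orbit effects for compact binaries in scalar-tensor gravity at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light scalar field changes how the spins of a compact binary affect its gravitational-wave signal. For arbitrary mass ratios, these changes have so far been calculated only at leading post-Newtonian (PN) order. In this work, we obtain their first relativistic corrections for quasicircular nonprecessing binaries, with both a conformal and a disformal coupling. We derive the orbits, the binding energy, the scalar and gravitational multipole moments, the radiated power and the phase, for arbitrary masses and scalar charges. In a quadrupole-driven inspiral, the conformal spin-orbit terms in the phase are extended from 0.5PN to 1.5PN order in the dipolar part, and from 1.5PN to 2.5PN order in the nondipolar part. The disformal terms are extended to 4.5PN and 5.5PN order, respectively. Dipole-driven inspirals gain one PN order as well.

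## 1 Introduction

Gravitational waves can constrain a new scalar field only as well as we can model its effect on the inspiral. For nonspinning binaries, this modelling is mature. Building on ref. [2], the waveform and flux are known to at least two PN orders beyond their leading terms [3–6].

Much less is known when the bodies spin. Brax, Davis, Melville and Wong [1] constructed the point-particle action for a spinning body with conformal and disformal couplings, and computed the leading spin-orbit terms in the energy, power and phase. Almeida and Zhou [7] have since extended the conformal part of the *conservative* potential through 3PN order. Other recent work treats the motion of a spinning body with scalar multipoles [8] and scalar radiation from scattering at lowest order in the coupling [9]. Scalar fluxes are also known for a test charge orbiting a Kerr black hole [10]. In general relativity, the spin-orbit phase has long been available at next-to-leading order (NLO) [11], but to our knowledge it has had no counterpart in scalar-tensor gravity.

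This paper supplies that counterpart, and in doing so advances every spin-orbit sector of ref. [1] by one PN order (table 1). The radiative results at these orders are new, as are the NLO disformal dynamics. We also rederive the conformal conservative dynamics, because we need the orbits in harmonic coordinates, but the priority there belongs to ref. [7].

| Part of the phase | Conformal: ref. [1] → here | Disformal: ref. [1] → here |
|---|---|---|
| Dipole-driven | 1.5PN → 2.5PN | 4.5PN → 5.5PN |
| Quadrupole-driven, dipolar | 0.5PN → 1.5PN | 3.5PN → 4.5PN |
| Quadrupole-driven, nondipolar | 1.5PN → 2.5PN | 4.5PN → 5.5PN |

*Table 1. Orders are relative to the leading term in each regime. The nondipolar part is what survives when the two scalar couplings are equal.*

Two observations keep the calculation short. First, the action for a circular orbit reduces to an ordinary function of two radii, with the spin entering through a single precession rate. We borrow this viewpoint from work in general relativity [14]. Second, at NLO the nonlinear spin-dependent terms in the gravitational multipoles do not involve the scalar, so they can be read off from general relativity. The disformal part of our calculation is related to that of scalar tides [15], although the operator is different.

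We set up the problem in section 2 and solve for the orbits in section 3. The radiation and the phase follow in section 4, two examples in section 5, and a discussion in section 6. Two appendices contain the integrals. We use $c=1$ and signature $(-,+,+,+)$.

## 2 Spinning point particles on circular orbits

**Action.** In the Einstein frame, we take

$$
S=\int\frac{d^4x\sqrt{-g}}{16\pi G}\,[R-2(\nabla\psi)^2]+\sum_A\int ds\,\Big[-m_A(\psi)+\tfrac12S_{A\mu\nu}\Omega_A^{\mu\nu}+b_A(\psi)S_A^{\mu\nu}u^\rho\nabla_\rho\nabla_\mu\psi\,\nabla_\nu\psi\Big].\tag{2.1}
$$

Each body frame has its time leg along $u^\mu$, and $S_A^{\mu\nu}u_\nu=0$. This is the theory of ref. [1] with the spin supplementary condition solved. We have omitted its spin-independent disformal vertex, which is proportional to $(u\cdot\nabla\psi)^2$ and so has no effect on a circular orbit. The couplings are

$$
m_A(\psi)=m_A\big[1-a_A\psi+\tfrac12(\beta_A+a_A^2)\psi^2+\dots\big],\qquad b_A(\psi)=b_A(1+\varsigma_A\psi+\dots).\tag{2.2}
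$$

In the notation of ref. [1], $a_A=\sqrt2\alpha_A$, $\beta_A+a_A^2=-2\alpha_A'$ and $b_A=\tilde\beta_A/(4\pi G\mathcal M^4)$. Our $\beta_A$ is the conformal coefficient of ref. [2]. The coefficient $\varsigma_A$ first matters at NLO.

We work to first order in the spins and in $b_A$, and discard self-fields using dimensional regularisation. Tides and horizon absorption are not included.

**Helical symmetry.** Let $(\mathbf n,\boldsymbol\lambda,\hat{\boldsymbol\ell})$ be a triad rotating at the orbital frequency $\Omega$. The bodies sit at $\mathbf x_A=y_A\mathbf n$ and have spins $S_A\hat{\boldsymbol\ell}$. We write $r=y_1-y_2$, $v_A=\Omega y_A$ and $v=\Omega r$.

The worldlines are orbits of the Killing vector $k=\partial_t+\Omega\partial_\phi$, whose norm is the redshift $z=\sqrt{-k^2}$. Any vector dragged along $k$ rotates relative to a gyroscope, at a rate $w$ per unit coordinate time set by the vorticity of $k$. In corotating coordinates,

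$$
w=\frac{1}{\sqrt{-g_3}}\Big[\frac z2(\partial_nk_\lambda-\partial_\lambda k_n)-k_\lambda\partial_nz\Big],\tag{2.3}
$$

where $g_3$ is the determinant of the metric on the orbital plane, including time.

A gyroscope therefore precesses at the rate $\Omega-w$, while $\nabla_\mu\psi$ rotates relative to it at the rate $w$. After the Legendre transform in the spin, the two spin terms in (2.1) become

$$
L^{\rm C}=S_A(w_A-\Omega),\qquad L^{\rm D}=-S_A\,b_A(\psi)\,w_A\,(\nabla\psi)^2,\tag{2.4}
$$

which we call conformal (C) and disformal (D).

Since they are first-order perturbations, their contribution to the two-body action is found by evaluating them on the nonspinning fields. By symmetry, the only nontrivial equations of motion are $\partial L/\partial y_A=0$ at fixed $\Omega$. The energy is $E=\Omega\,\partial_\Omega L-L$.

**Notation.** We define $m=m_1+m_2$, $X_A=m_A/m$, $\nu=X_1X_2$, $\delta=X_1-X_2$, $q_A=a_Am_A$ and $G_{12}=G(1+a_1a_2)$. Below, $B$ denotes the companion of $A$, and

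$$
\begin{gathered}
\kappa=G/G_{12},\qquad \bar\beta=\tfrac12\kappa^2(X_1a_1^2\beta_2+X_2a_2^2\beta_1),\qquad h=\tfrac13(1+2\kappa-\nu+2\bar\beta),\\
e_A=a_A+\kappa\beta_Aa_B,\qquad N=\tfrac12\kappa^2(1+a_2^2)X_2+2\kappa(1-\kappa)X_1,\\
\Gamma=\kappa X_2a_2^2,\qquad \Theta=\kappa X_2\big[\Gamma(4-\varsigma_1a_2)+2X_1a_2e_2\big].
\end{gathered}\tag{2.5}
$$

With $x=(G_{12}m\Omega)^{2/3}$, each spin-orbit sector has its own small parameter $\epsilon\propto x^n$:

$$
\epsilon_{\rm C}=\sigma x^{3/2},\quad \sigma=\frac{S_1}{G_{12}mm_1};\qquad \epsilon_{\rm D}=\tau x^{9/2},\quad \tau=\frac{m\tilde\beta_1\,\sigma}{2\pi\mathcal M^4(G_{12}m)^3}.\tag{2.6}
$$

We display only the terms in $S_1$. The full energy, power and phase follow by adding the two sectors and their images under $1\leftrightarrow2$. We set $G=1$ when computing fields, and measure lengths in units of $G_{12}m$ in the reduced expressions.

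## 3 Orbits and the binding energy

### 3.1 The precession rate

In harmonic coordinates, $g_{00}=-e^{-2V}$, $g_{0i}=-4\mathcal V_i$ and $g_{ij}=e^{2V}\delta_{ij}+4W_{ij}$, up to terms of order $v^6$. Adding the scalar's stress tensor to the standard PN field equations [13] gives

$$
\begin{aligned}
\Box V&=-4\pi\Sigma,\\
\Box\mathcal V_i&=-4\pi\big[\Sigma_i+2(V\Sigma_i-\mathcal V_i\Sigma)\big]-4\partial_kV\partial_i\mathcal V_k-3\dot V\partial_iV+\dot\psi\,\partial_i\psi,\\
\Box W_{ij}&=-4\pi(\Sigma_{ij}-\delta_{ij}\Sigma_{kk})-\partial_iV\partial_jV-\partial_i\psi\,\partial_j\psi.
\end{aligned}\tag{3.1}
$$

The sources are $\Sigma_{ij}=\sum m_Av_A^iv_A^j\delta_A$ and

$$
\Sigma=\sum_Am_A\Big(1+\tfrac32v_A^2-\frac{m_B}{\kappa r}\Big)\delta_A,\qquad \Sigma_i=\sum_Am_Av_A^i\Big(1+\tfrac12v_A^2-\frac{m_B}{\kappa r}\Big)\delta_A.
$$

We may use these equations for arbitrary $y_A$. Off shell, the gauge condition is violated at order $v^4$, and this feeds back into the gauge-fixed equations only at order $v^6$.

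To evaluate (2.3), we use $k_i=g_{0i}+g_{ij}\Omega(\hat{\boldsymbol\ell}\times\mathbf x)^j$ and $-g_3=e^{2V}(1+4W_{nn}+4W_{\lambda\lambda})$. The undifferentiated $W_{ij}$ terms cancel, leaving

$$
\begin{aligned}
w_1={}&\Omega\big(1+\tfrac12v_1^2+\tfrac38v_1^4+2Vv_1^2-4v_1\mathcal V_\lambda\big)+(2v_1+v_1^3-4\mathcal V_\lambda)\,\partial_nV\\
&-4v_1^2\,\partial_n\mathcal V_\lambda-(2-4V-v_1^2)\,\mathcal B+2v_1\mathcal C,
\end{aligned}\tag{3.2}
$$

where $\mathcal B=\partial_n\mathcal V_\lambda-\partial_\lambda\mathcal V_n$ and $\mathcal C=\partial_nW_{\lambda\lambda}-\partial_\lambda W_{\lambda n}$.

At the position of body 1, the leading values are $V=m_2/r$, $\mathcal V_\lambda=m_2v_2/r$ and $\partial_n\mathcal V_\lambda=-m_2v_2/r^2$. The other quantities, derived in appendix A, are

$$
\begin{aligned}
\partial_nV&=-\frac{m_2}{r^2}\Big(1+2v_2^2-\frac{m_1}{\kappa r}\Big),\qquad \mathcal C=\frac{m_2^2+q_2^2+m_1m_2+q_1q_2}{4r^3},\\
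\mathcal B&=-\frac{m_2v_2}{r^2}\Big(1+\frac{v_1^2+v_2^2}{2}-\frac{m_1}{\kappa r}\Big)+\frac{m_1m_2(5v_1-4v_2)+(m_2^2+q_2^2)v_2+q_1q_2v_1}{4r^3}.
\end{aligned}\tag{3.3}
$$

Substituting these into (3.2), we find

$$
\frac{w_1}{\Omega}=1+\frac{v_1^2}{2}-\frac{2m_2}{r}+\frac{3v_1^4}{8}+\frac{m_2}{r}(v_1^2-v_1v_2-v_2^2)+\frac{m_2^2+q_2^2+4q_1q_2}{2r^2}.\tag{3.4}
$$

The disformal term also requires $(\nabla\psi)^2=e^{-2V}(\partial_n\psi)^2$. At 1PN order, $\psi$ obeys the flat wave equation with point charges

$$
\tilde q_A=-z_Am_A'(\psi)=q_A\big(1-\tfrac12v_A^2\big)-\frac{m_1m_2e_A}{\kappa r}.\tag{3.5}
$$

At body 1, retardation cancels the $v_2^2$ term in the gradient. Hence $\partial_n\psi=-(m_2/r^2)(a_2-m_1e_2/\kappa r)$.

### 3.2 Circular orbits

Write $y_A=\hat y_A/x$, with $\hat y_1=X_2\rho+\xi$ and $\hat y_2=-X_1\rho+\xi$. Thus $\rho$ measures the separation and $\xi$ a common shift of the two bodies. The known nonspinning 1PN Lagrangian [1, 2] becomes

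$$
\frac{L_{\rm o}}{m\nu x}=\frac{\rho^2}{2}+\frac1\rho+\frac{\xi^2}{2\nu}+x\Big[\frac{1-3\nu}{8}\rho^4+\frac{4\kappa-1+\nu}{2}\rho-\frac{1+2\bar\beta}{2\rho^2}-\frac\delta2\,\xi(\rho^3-1)+\frac{\xi^2}{4}\Big].\tag{3.6}
$$

We have dropped $\xi^3$ terms and set $\rho=1$ in the last term, which is all that the Hessian needs. The extremum lies at $\rho=1-hx$, $\xi=0$.

Each spin term in (2.4) takes the form $m\nu x\,\epsilon\Lambda$, with

$$
\begin{aligned}
\Lambda^{\rm C}&=\frac{\hat y_1^2}{2X_2}-\frac{2\kappa}{\rho}+x\Big[\frac{3\hat y_1^4}{8X_2}+\frac\kappa\rho(\hat y_1^2-\hat y_1\hat y_2-\hat y_2^2)+\frac{N}{\rho^2}\Big],\\
\Lambda^{\rm D}&=-\frac{1}{2\rho^4}\Big[\Gamma+x\Big(\frac{\Gamma\hat y_1^2}{2}-\frac\Theta\rho\Big)\Big].
\end{aligned}\tag{3.7}
$$

We denote its value on the unperturbed orbit by $\Lambda_0+\Lambda_1x$. Its gradients there are

$$
\begin{aligned}
\partial_\rho\Lambda^{\rm C}&=X_2+2\kappa+x\big[h(4\kappa-X_2)+\tfrac32X_2^3+\kappa(X_2-X_1^2)-2N\big],\\
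\partial_\xi\Lambda^{\rm C}&=1+x\big[\tfrac32X_2^2+\kappa(1+2X_1)-h\big],\\
\partial_\rho\Lambda^{\rm D}&=2\Gamma+x\big[\Gamma(10h+\tfrac12X_2^2)-\tfrac52\Theta\big],\qquad \partial_\xi\Lambda^{\rm D}=-\tfrac12x\,\Gamma X_2.
\end{aligned}
$$

The spin displaces $\rho$ by $\epsilon(R_0+R_1x)$ and $\xi$ by $\epsilon(Z_0+Z_1x)$. The Hessian of (3.6) determines these shifts through

$$
\begin{pmatrix}3+x\big(\frac12+4\kappa-\frac{13}{2}\nu-2\bar\beta\big)&-\frac32\delta x\\[2pt]-\frac32\delta x&\frac1\nu+\frac x2\end{pmatrix}\begin{pmatrix}R_0+R_1x\\Z_0+Z_1x\end{pmatrix}=-\begin{pmatrix}\partial_\rho\Lambda\\\partial_\xi\Lambda\end{pmatrix}.\tag{3.8}
$$

The solution is given in table 2.

| | Conformal ($n=3/2$) | Disformal ($n=9/2$) |
|---|---|---|
| $\Lambda_0$ | $\frac12X_2-2\kappa$ | $-\frac12\Gamma$ |
| $\Lambda_1$ | $\frac38X_2^3+\kappa(X_2-X_1^2)-h(X_2+2\kappa)+N$ | $\frac12\Theta-\Gamma(2h+\frac14X_2^2)$ |
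| $R_0$ | $-\frac13(X_2+2\kappa)$ | $-\frac23\Gamma$ |
| $R_1$ | $\frac13[2N-X_2(1-2\nu)-4\kappa(\nu+\bar\beta)]$ | $\frac56\Theta-\frac13\Gamma(3+4\kappa+\nu+8\bar\beta+\frac12X_2^2)$ |
| $Z_0$ | $-\nu$ | $0$ |
| $Z_1$ | $\nu(h-X_2^2-4\kappa X_1)$ | $\nu\Gamma(\frac12X_2-\delta)$ |

*Table 2. Spin-orbit coefficients in the conservative sector.*

The shifts do not change the on-shell Lagrangian at first order in $\epsilon$. Applying $\frac23x\partial_x-1$ to it gives the binding energy,

$$
\frac{E}{m\nu}=-\frac x2-\frac{E_{\rm o}}{4}x^2+\frac{\epsilon x}{3}\big[(2n-1)\Lambda_0+(2n+1)\Lambda_1x\big],\qquad E_{\rm o}=\tfrac16(7-\nu-16\kappa+8\bar\beta).\tag{3.9}
$$

## 4 Radiated power and the gravitational-wave phase

We normalise the multipole moments so that a slow point particle contributes $qy^\ell$ to $Q_\ell$, $my^\ell$ to $I_{\ell\mathfrak m}$ and $my^\ell v$ to $J_{\ell\mathfrak m}$. A hat denotes division by $m\nu x^{-\ell}$, and for current moments by a further $x^{1/2}$. The standard multipole sums [1, 13] then give $P=\kappa\nu^2x^5\mathcal F/G_{12}$, where

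$$
\mathcal F=\frac{\hat Q_1^2}{3x}+\frac{16}{15}\hat Q_2^2+\frac{1367}{525}x\hat Q_3^2+\frac{32}{5}\Big[\hat I_{22}^2+\frac{x\hat J_{21}^2}{36}+\frac{1215}{896}x\hat I_{33}^2+\frac{x\hat I_{31}^2}{8064}+\frac{5}{63}x^2\hat J_{32}^2\Big].\tag{4.1}
$$

No other moment contributes a spin-orbit term through order $\epsilon x$. Tails and other nonlinear propagation effects start 1.5PN orders after the moments that they correct, which is beyond NLO in each sector.

### 4.1 Scalar radiation

In harmonic coordinates, the scalar equation is $\Box\psi=-4\pi\mathcal J$. The source is

$$
\mathcal J=\sum_A\tilde q_A\delta_A+\frac{1}{4\pi}\mathfrak h^{\mu\nu}\partial_\mu\partial_\nu\psi,\qquad \mathfrak h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu},\tag{4.2}
$$

plus the disformal terms given below. With $\zeta=\mathbf x\cdot(\mathbf n+i\boldsymbol\lambda)$, the moments are $Q_\ell=\int d^3x\,\mathcal JF_\ell$, where $F_\ell=\zeta^\ell[1-\ell^2\Omega^2\mathbf x^2/(4\ell+6)+\dots]$.

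**Displacement of the orbit.** Without spin, the $\mathfrak h^{\mu\nu}$ term starts at 2PN order. Using (3.5), we therefore have

$$
\hat Q_\ell=\sum_A\hat y_A^\ell\Big[\frac{a_A}{X_B}\big(1-c_\ell x\hat y_A^2\big)-\frac{xe_A}{\rho}\Big],\qquad c_\ell=\frac12+\frac{\ell^2}{4\ell+6}.\tag{4.3}
$$

Define

$$
\begin{gathered}
A_\ell=a_1X_2^{\ell-1}+(-1)^\ell a_2X_1^{\ell-1},\qquad B_\ell=e_1X_2^\ell+e_2(-X_1)^\ell,\\
\Delta_\ell^{(k)}=A_\ell R_k+A_{\ell-1}Z_k,
\end{gathered}
$$

and note that $A_1=a_1-a_2$. Inserting the displaced orbit gives $\hat Q_\ell=A_\ell+n_\ell x+\epsilon(s_\ell+s_\ell'x)$, with

$$
\begin{aligned}
n_\ell&=-\ell hA_\ell-c_\ell A_{\ell+2}-B_\ell,\qquad s_\ell=\ell\Delta_\ell^{(0)}+Y_\ell,\\
s_\ell'&=\ell\Delta_\ell^{(1)}-\ell(\ell-1)h\Delta_\ell^{(0)}-(\ell+2)c_\ell\Delta_{\ell+2}^{(0)}-(\ell-1)B_\ell R_0-\ell B_{\ell-1}Z_0+Y_\ell'.
\end{aligned}\tag{4.4}
$$

The quantities $Y_\ell$ and $Y'_\ell$ come from the explicit spin dependence of $\mathcal J$, which we now calculate.

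**Conformal terms.** The spin has no direct conformal coupling to $\psi$ in (2.1), so it acts only through its gravitational field. Let $r_A=|\mathbf x-\mathbf x_A|$ and $\mathbf A=\mathbf S_1\times(\mathbf x-\mathbf x_1)/(2r_1^3)$. This field is

$$
\mathfrak h^{00}=-8\mathbf v_1\cdot\mathbf A,\qquad \mathfrak h^{0i}=-4A^i,\qquad \mathfrak h^{ij}=-8v_1^{(i}A^{j)}.
$$

It has two effects at NLO. First, it changes $z_2$ by $-4\mathbf A\cdot\mathbf v=2S_1v/r^2$, which adds $2q_2S_1v\,y_2^\ell/r^2$ to $Q_\ell$.

Second, it adds $-(2/\pi)A^i\partial_i(\partial_t+\mathbf v_1\cdot\nabla)\psi$ to $\mathcal J$. The operator in parentheses annihilates $q_1/r_1$, so only the companion's field contributes. Its moments, evaluated in appendix A, are $2q_2S_1v/r$ for $\ell=1$ and $4q_2S_1v\,y_2/r$ for $\ell=2$.

The two effects sum to $2q_2S_1v/r^2$ multiplied by $y_1$ for the dipole, and by $y_1^2-r^2$ for the quadrupole. Thus

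$$
Y_\ell=0,\qquad Y_1'=2\kappa a_2X_2,\qquad Y_2'=2\kappa a_2(X_2^2-1).\tag{4.5}
$$

**Disformal terms.** Varying $L^{\rm D}$ with respect to $\psi$ gives body 1 a scalar dipole $p=2L^{\rm D}/\partial_n\psi$ and a monopole $\varsigma_1L^{\rm D}$. The field of the dipole in turn induces a charge $m_2(\beta_2+a_2^2)p/r^2$ on body 2. The metric sourced by $L^{\rm D}$ affects $\mathcal J$ only one PN order later. The explicit contribution to $Q_\ell$ is therefore

$$
p\,\partial_nF_\ell(y_1)+m_2(\beta_2+a_2^2)\,p\,y_2^\ell/r^2+\varsigma_1L^{\rm D}y_1^\ell.
$$

From (3.7), we have $xp/(m\nu)=\epsilon(a_2+p_1x)$, where

$$
p_1=a_2\big[2h+\tfrac12X_2^2-\kappa X_2(4-\varsigma_1a_2)\big]-X_1e_2.
$$

It follows that $Y_\ell=\ell a_2X_2^{\ell-1}$ and

$$
\begin{aligned}
Y_\ell'={}&\ell X_2^{\ell-1}\big[p_1-(\ell-1)ha_2\big]-(\ell+2)\big(c_\ell-\tfrac12\big)a_2X_2^{\ell+1}\\
&+\kappa a_2X_2(\beta_2+a_2^2)(-X_1)^\ell-\tfrac12\varsigma_1\Gamma X_2^\ell.
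\end{aligned}\tag{4.6}
$$

### 4.2 Gravitational radiation

**Displacement of the orbit.** The scalar's stress tensor enters the mass moments only at 2PN order. The nonspinning 1PN quadrupole is thus that of general relativity with $G\to G_{12}$. It is given by (4.3) with $a_A\to1$, $e_A\to1$ and $c_2\to-19/42$ (see appendix B). The same replacements in (4.4) give $\hat I_{22}=1+n_Ix+\epsilon(\iota_0+\iota_1x)$, with

$$
\begin{aligned}
n_I&=-2h-\tfrac{23}{42}+\tfrac{9}{14}\nu,\qquad \iota_0=2R_0+\Upsilon_0,\\
\iota_1&=2R_1-\big(2h-\tfrac{17}{21}+\tfrac{24}{7}\nu\big)R_0+\tfrac{4}{21}\delta Z_0+\Upsilon_1.
\end{aligned}\tag{4.7}
$$

The explicit spin terms $\Upsilon_0$ and $\Upsilon_1$ are found below. The current quadrupole takes the form

$$
\hat J_{21}=-\delta(1+n_Jx)+\epsilon(j_{-1}/x+j_0),\qquad n_J=-\tfrac{45}{28}+\kappa+\tfrac57\nu-2\bar\beta,\tag{4.8}
$$

where $n_J$ is the known nonspinning 1PN coefficient [4]. The displacement contributes $d=3(Z_0-\delta R_0)$ to $j_0$, and $\epsilon d$ to both mass octupoles.

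**Conformal terms.** The moments are linear functionals of the total pseudotensor [5, 13]. At NLO, its explicit spin dependence has two parts.

The first is the stress tensor of a spinning particle accelerating in flat space. We show in appendix B that it contributes

$$
I_{22}\ni S_1\Omega y_1^2\big(\tfrac43+\tfrac{10}{7}v_1^2\big),\qquad J_{21}\ni S_1y_1\big(\tfrac32+\tfrac{13}{7}v_1^2\big).\tag{4.9}
$$

The second is proportional to $Gm_2S_1$ and comes from a single graviton exchange. It has no scalar counterpart. Indeed, section 4.1 showed that the spin dependence of $\psi$ already requires one graviton exchange, so it reaches the pseudotensor only at order $G^2$, which is one PN order too late.

As a function of $y_A$ and $\Omega$, the second part is therefore *identical* to that in general relativity. Since $Gm_2=\kappa X_2$ in our units, we conclude that

$$
\begin{aligned}
\Upsilon_0&=\tfrac43X_2,&\Upsilon_1&=\tfrac{10}{7}X_2^3-\tfrac83hX_2+\kappa K_I,\\
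j_{-1}&=\tfrac32,&j_0&=d+\tfrac{13}{7}X_2^2-\tfrac32h+\kappa K_J,
\end{aligned}\tag{4.10}
$$

where $K_I$ and $K_J$ depend on the mass ratio alone.

We can now fix these two functions using general relativity, where the $(2,2)$ and $(2,1)$ modes contain [11, 12]

$$
\begin{aligned}
\hat I_{22}&\ni x^{5/2}\Big[-\frac{163+92\nu}{63}\,\mathsf S+\frac{20\nu-3}{63}\,\delta\,\mathsf\Sigma\Big],\\
\hat J_{21}&\ni\frac{x^{3/2}}{14}\big[86\,\delta\,\mathsf S+(79-139\nu)\mathsf\Sigma\big].
\end{aligned}\tag{4.11}
$$

The usual dimensionless spin combinations here are $\mathsf S=X_1\sigma$ and $\mathsf\Sigma=-\sigma$. Equation (4.11) then reads

$$
63\iota_1=-160+45X_2+244X_2^2-132X_2^3,\qquad 14j_0=7-119X_2+33X_2^2.
$$

For $a_A=0$, our expressions (4.7) and (4.10) give instead

$$
63\iota_1=50-207X_2+286X_2^2-132X_2^3+63K_I,\qquad 14j_0=7-77X_2+33X_2^2+14K_J.
$$

Hence

$$
K_I=-\tfrac23X_1(4+X_1),\qquad K_J=-3X_2.\tag{4.12}
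$$

For arbitrary couplings, we obtain

$$
\begin{aligned}
63\,\iota_1={}&-113X_2+234X_2^2-132X_2^3-\kappa(216-116X_2-10X_2^2)\\
&+56\kappa^2-28\bar\beta(4\kappa+3X_2)+84N,\\
j_0={}&-\tfrac12-\tfrac32X_2+\tfrac{33}{14}X_2^2+\kappa(1-7X_2)-\bar\beta.
\end{aligned}\tag{4.13}
$$

The octupoles need only their standard leading spin terms [13]:

$$
\begin{gathered}
\hat I_{33}=-\delta+\epsilon\big(d+\tfrac32X_2^2\big),\qquad \hat I_{31}=-\delta+\epsilon\big(d+\tfrac{11}{2}X_2^2\big),\\
\hat J_{32}=1-3\nu+2\epsilon X_2/x.
\end{gathered}
$$

**Disformal terms.** At NLO, $L^{\rm D}$ sources gravity in three ways:

1. Its dependence on $g^{nn}$ produces a stress $-2L^{\rm D}$ at body 1.
2. The field of the dipole $p$ shifts the mass of body 2 by $-2L^{\rm D}$.
3. Its dependence on $w_1$ acts as an extra spin $L^{\rm D}/\Omega$, which we insert into (4.9).

Together these give $I_{22}\ni L^{\rm D}(-2y_1^2-2y_2^2+\frac43y_1^2)$ and $J_{21}\ni\frac32L^{\rm D}y_1/\Omega$. Equivalently,

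$$
\Upsilon_0=j_{-1}=0,\qquad \Upsilon_1=\Gamma\big(\tfrac13X_2^2+X_1^2\big),\qquad j_0=d-\tfrac34\Gamma X_2.\tag{4.14}
$$

The mass octupoles are $-\delta+\epsilon d$, and $\hat J_{32}$ does not contribute.

**Radiated power.** Let $\epsilon(t_0+t_1x)$ be the spin-orbit part of the square bracket in (4.1). Summing the modes, we recover the leading terms of ref. [1],

$$
t_0^{\rm C}=\tfrac43X_2-\tfrac83\kappa-\tfrac1{12}\delta,\qquad t_0^{\rm D}=-\tfrac83\Gamma,
$$

and find the new coefficients

$$
\boxed{\begin{aligned}
t_1^{\rm C}={}&\frac{163}{1008}+\frac{17}{72}X_2-\frac{343}{36}X_2^2+\frac{157}{18}X_2^3-\kappa\Big(\frac{1157}{126}-\frac{187}{9}X_2+\frac{56}{3}X_2^2\Big)\\
&+\frac{16}{3}\kappa^2+\frac29\bar\beta(1-22X_2)+\frac83N,\\
t_1^{\rm D}={}&\Gamma\Big(-\frac{377}{84}+\frac{409}{24}X_2-\frac{229}{12}X_2^2-\frac{16}{3}\bar\beta\Big)+\frac{10}{3}\Theta.
\end{aligned}}\tag{4.15}
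$$

### 4.3 Balance law and phase evolution

We write the total flux as $\mathcal F=\sum_{k=-1}^{1}(f_k+\epsilon g_k)x^k$. The spin-independent coefficients are

$$
\begin{aligned}
f_{-1}&=\tfrac13A_1^2,\qquad f_0=\tfrac23A_1n_1+\tfrac{16}{15}A_2^2+\tfrac{32}{5},\\
f_1&=\tfrac13\big(n_1^2+2A_1n_1^{(2)}\big)+\tfrac{32}{15}A_2n_2+\tfrac{1367}{525}A_3^2+\tfrac{32}{5}\big(2n_I+\tfrac{155}{112}\delta^2\big).
\end{aligned}\tag{4.16}
$$

Here $n_1^{(2)}$ is the coefficient of $x^2$ in the nonspinning dipole $\hat Q_1$. It is known [3, 5, 6], and vanishes for identical bodies. The spin-orbit coefficients are

$$
\boxed{\begin{aligned}
g_{-1}={}&\tfrac23A_1s_1,\\
g_0={}&\tfrac23(A_1s_1'+n_1s_1)+\tfrac{32}{15}A_2s_2+\tfrac{32}{5}t_0,\\
g_1={}&\tfrac23\big(n_1s_1'+n_1^{(2)}s_1\big)+\tfrac{32}{15}(A_2s_2'+n_2s_2)+\tfrac{2734}{525}A_3s_3+\tfrac{32}{5}t_1+\mathcal O(A_1).
\end{aligned}}\tag{4.17}
$$

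The first two lines hold for all couplings. The omitted term in $g_1$ is $\frac23A_1$ times the next-to-next-to-leading spin-orbit correction to the dipole, which we have not calculated. It is absent from the nondipolar part, and lies beyond NLO in the dipolar part.

From (3.9), we also have $-2E'(x)/(m\nu)=1+E_{\rm o}x+\epsilon(E_0+E_1x)$, with

$$
E_0=-\tfrac23(n+1)(2n-1)\Lambda_0,\qquad E_1=-\tfrac23(n+2)(2n+1)\Lambda_1.
$$

Energy balance gives $dt/dx=G_{12}m\varrho$, where $\varrho=-E'/(G_{12}mP)$, and the orbital phase obeys $d\phi/dx=x^{3/2}\varrho$. We will need the spin-orbit part of the ratio

$$
\frac{1+E_{\rm o}x+\epsilon(E_0+E_1x)}{1+\mathsf Fx+\epsilon(\mathsf G_0+\mathsf G_1x)},
$$

which is $\epsilon(U_0+U_1x)$ with

$$
U_0=E_0-\mathsf G_0,\qquad U_1=E_1-\mathsf G_1-\mathsf FE_0+(2\mathsf F-E_{\rm o})\mathsf G_0.\tag{4.18}
$$

**Dipole-driven regime.** When $f_{-1}/x$ dominates the flux,

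$$
\varrho_{\rm DD}[{\rm so}]=\frac{\epsilon\,(U_0+U_1x)}{2\kappa\nu f_{-1}x^4},\qquad (\mathsf F,\mathsf G_0,\mathsf G_1)=\frac{(f_0,g_{-1},g_0)}{f_{-1}}.\tag{4.19}
$$

**Quadrupole-driven regime.** When $f_0$ dominates, we expand to first order in the dipole flux, as in refs. [1, 4]. Let a bar denote division by $f_0$, and evaluate (4.18) with $(\mathsf F,\mathsf G_0,\mathsf G_1)=(\bar f_1,\bar g_0,\bar g_1)$. Then

$$
\varrho_{\rm QD}[{\rm so}]=\frac{\epsilon}{2\kappa\nu f_0x^5}\Big(\frac{C_{-1}}{x}+C_0+U_1x\Big),\tag{4.20}
$$

where

$$
\begin{aligned}
C_{-1}={}&-\bar g_{-1}-\bar f_{-1}(E_0-2\bar g_0),\\
C_0={}&U_0-\bar g_{-1}(E_{\rm o}-2\bar f_1)-\bar f_{-1}\big(E_1-2\bar g_1-2\bar f_1E_0-2E_{\rm o}\bar g_0+6\bar f_1\bar g_0\big).
\end{aligned}
$$

Both $C_{-1}$ and $C_0$ are complete through order $A_1^2$, which is the accuracy of this expansion. The last coefficient in (4.20) is complete at $A_1=0$.

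**Gravitational-wave phase.** In the stationary-phase approximation, $\tilde\Psi_{\ell\mathfrak m}=\mathfrak m(\phi-\Omega t)$ evaluated at $\Omega=2\pi f/\mathfrak m$. Up to the two integration constants, each term $c\,x^k$ in (4.19) or (4.20) therefore contributes

$$
\tilde\Psi_{\ell\mathfrak m}\ni-\frac{3\mathfrak m\,c\,x^{k+5/2}}{(k+1)(2k+5)},\qquad\text{or}\qquad \mathfrak m\,c\,\big(\log x+\tfrac23\big)\quad\text{if }k=-\tfrac52.\tag{4.21}
$$

The case $k=-1$ does not arise. Equations (4.19)–(4.21) are our final result for the phase.

## 5 Neutron star binaries

**Double neutron stars.** Take two stars with equal masses and couplings, so that $a_A=a$ and $\beta_A=\beta$, but with arbitrary aligned spins. The scalar dipole then drops out at linear order in the spins. Our results reduce to

$$
\begin{aligned}
\tilde\Psi_{\ell\mathfrak m}[{\rm so}]=-\frac{3\mathfrak m\,x^{-5/2}}{40\kappa\nu f_0}\Big\{&\sigma\Big[4U_0^{\rm C}x^{3/2}-\tfrac{20}{3}U_1^{\rm C}x^{5/2}\big(\log x+\tfrac23\big)\Big]\\
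&+\tau\Big[10U_0^{\rm D}x^{9/2}+\tfrac{20}{9}U_1^{\rm D}x^{11/2}\Big]\Big\}+(1\leftrightarrow2).
\end{aligned}\tag{5.1}
$$

Through order $a^2$, at fixed $\beta$ and $\varsigma_A$, the coefficients are

$$
\begin{aligned}
U_0^{\rm C}&=\frac{47}{6}-\frac{82}{9}a^2,&U_1^{\rm C}&=\frac{55781}{1008}-\Big(\frac{76277}{756}-\frac{221}{9}\beta\Big)a^2,\\
U_0^{\rm D}&=\frac{25}{3}a^2,&U_1^{\rm D}&=\Big(\frac{45587}{1008}-\frac{293}{24}\beta\Big)a^2.
\end{aligned}\tag{5.2}
$$

The new disformal term is about $(1.21-0.33\beta)x$ times the leading one. This is a few per cent at $x=0.03$ when $\beta$ is of order one, but it approaches unity for $|\beta|\sim10^2$. The leading-order formula, which does not depend on $\beta$, is thus unreliable for stars whose charge responds strongly to the ambient field.

**Mixed binaries.** Now let body 1 be a spinning black hole without scalar hair ($a_1=\beta_1=b_1=0$), and let its companion have $a_2=a$. Exactly in $a$, we find

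$$
\begin{aligned}
g_{-1}&=-\tfrac49a^2X_1,\\
g_0&=\tfrac{32}{5}t_0^{\rm C}-\tfrac{4}{27}a^2\big(9-15X_1+X_1^2+11X_1^3\big)+\tfrac29a^4X_2.
\end{aligned}\tag{5.3}
$$

This is the power radiated to infinity. Absorption of the scalar by the horizon enters at the same order as $g_{-1}$ [10], and must be added separately.

## 6 Discussion

### 6.1 Summary of main results

We have extended each spin-orbit sector of ref. [1] by one PN order. The orbits and energy are given in table 2 and (3.9), the power in (4.15) and (4.17), and the phase in (4.19)–(4.21). The NLO spin-orbit power in gravitational waves is complete for all couplings. The total power is complete at 1.5PN order (4.5PN in the disformal sector) for all couplings, and at 2.5PN order (5.5PN) when $a_1=a_2$.

Our leading terms agree with ref. [1]. The new terms pass the following checks.

1. **General relativity.** For $a_A=0$, (3.4) and table 2 reproduce the known NLO precession frequency and harmonic-coordinate separation [11, 13]. Neither was used as an input.

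2. **An exact background.** For a test body in the Janis–Newman–Winicour spacetime [17], with $\mu^2=m_2^2+q_2^2$, equation (2.3) gives
$$
\frac w\Omega=\frac{r-2m_2}{\sqrt{(r^2-\mu^2)[1-e^{4V}\Omega^2(r^2-\mu^2)]}},\qquad V=\frac{m_2}{2\mu}\log\frac{r+\mu}{r-\mu}.
$$
Its expansion agrees with (3.4), including the $q_2^2$ term.

3. **The matching.** The highest powers of $X_2$ cancel in (4.12), which tests the coefficients $10/7$ and $13/7$ in (4.9). Moreover, the value of $K_J$ corresponds to $J_{21}\ni\frac32y_1(-2Gm_2S_1/r)$. The factor in parentheses is the order-$G$ angular momentum implied by (3.4), as covariance under translations requires.

4. **The centre of mass.** The mass dipole must vanish on our orbits. Its nonspinning part is (4.3) with $a_A,e_A\to1$ and $c_1\to-1$. The disformal NLO terms sum to $Z_1/\nu-3\delta R_0+\Gamma(\frac12X_2-X_1)$, which is zero. In the conformal sector, the flat-space spin term is $S_1\Omega y_1(1+2v_1^2)$, and the NLO terms sum to $\kappa(K_1-2)$, where $K_1$ is the graviton-exchange term. Its vanishing in general relativity thus implies its vanishing for all couplings.

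5. **Kerr.** For a test charge orbiting a Kerr black hole, frame dragging multiplies the regular $\ell=\mathfrak m$ radial solution by $1-2\ell S_1\Omega/r$, and the redshift by $1+2S_1\Omega/r$. The product agrees with (4.5) at $X_2\to0$.

### 6.2 Future directions

**Higher orders.** To complete the 2.5PN power when $a_1\neq a_2$, one needs the spin-orbit scalar dipole at next-to-next-to-leading order. The dipole's tail, which contributes a spin-orbit term at 2PN order, should be added along with it.

**Other orbits and couplings.** Helical symmetry was essential here, so eccentric and precessing binaries will need a different method. Our disformal results are linear in $b_A$, and hold only while the ladder expansion of ref. [1] remains valid. Applying them to data will also require the coefficients $b_A$ and $\varsigma_A$ to be matched to stellar models.

## A Field integrals

**Potentials.** Including the first retardation correction, body 2 contributes $\frac12m_2\partial_t^2r_2$ to $V$ and $\frac12m_2\partial_t^2(v_2^ir_2)$ to $\mathcal V_i$. At $\mathbf x_1$,

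$$
\partial_n\partial_t^2r_2=-v_2^2/r^2,\qquad \partial_t^2\,[\nabla\times(\mathbf v_2r_2)]\cdot\hat{\boldsymbol\ell}=-v_2v_1^2/r^2.
$$

Combined with the sources below (3.1), these give $\partial_nV$ and the first term of $\mathcal B$ in (3.3). The source $V\Sigma_i-\mathcal V_i\Sigma$ adds $2m_1m_2v/r^3$ to $\mathcal B$. The compact part of $W_{ij}$ does not contribute to $\mathcal C$.

Define $P^{AB}_{ki}=\nabla^{-2}(\partial_kr_A^{-1}\,\partial_ir_B^{-1})$. The noncompact parts of (3.1) are then

$$
\begin{aligned}
W_{ij}&\ni-\sum_{A,B}(m_Am_B+q_Aq_B)P^{AB}_{ij},\\
\mathcal V_i&\ni\sum_{A,B}\big[m_Am_B(3v_A^k-4v_B^k)-q_Aq_Bv_A^k\big]P^{AB}_{ki},
\end{aligned}
$$

where the sums include $A=B$. Both $\mathcal B$ and $\mathcal C$ involve only the combination $c^{AB}=\partial_nP^{AB}_{\lambda\lambda}-\partial_\lambda P^{AB}_{\lambda n}$ at $\mathbf x_1$.

For a single centre, $P^{AA}_{ij}=(\delta_{ij}-\partial_ir_A\,\partial_jr_A)/(4r_A^2)$. This gives $c^{22}=-1/(4r^3)$, while $c^{11}$ is a self-field and vanishes. For two centres, the Poisson integral gives

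$$
\partial_jP^{12}_{ki}(\mathbf x_1)=\frac1{4\pi}\int d^3x\,\partial_jr_1^{-1}\,\partial_kr_1^{-1}\,\partial_ir_2^{-1}=\partial_iP^{11}_{jk}(\mathbf x_2).
$$

It follows that $c^{12}=-1/(4r^3)$ and $c^{21}=0$, which completes (3.3).

**Scalar moments.** We use the standard finite-part integral [13]

$$
\int\frac{d^3x\,\zeta^\ell}{r_1r_2}=-2\pi r\,\Pi_\ell,\qquad \Pi_\ell=\frac{1}{\ell+1}\sum_{p=0}^\ell\zeta_1^{\ell-p}\zeta_2^p,
$$

where $\zeta_A$ is the value of $\zeta$ at $\mathbf x_A$. The noncompact source of section 4.1 equals

$$
\frac{q_2}{\pi}\,\epsilon_{ijk}S_1^jv^l\,\partial_kr_1^{-1}\,\partial_i\partial_lr_2^{-1}.
$$

Moving the derivatives onto the positions of the bodies, its moment becomes

$$
2q_2S_1v\,\partial_{2\lambda}(\partial_{1n}\partial_{2\lambda}-\partial_{1\lambda}\partial_{2n})(r\Pi_\ell).
$$

The operator in parentheses maps $r\Pi_\ell$ to $i\ell(\zeta_1-\zeta_2)\Pi_{\ell-1}/r$. Applying the last derivative and placing the bodies on the axis, we obtain

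$$
2q_2S_1v\,\ell\,\Big(\frac{\Pi_{\ell-1}}{r}-\frac{\partial\Pi_{\ell-1}}{\partial\zeta_2}\Big).
$$

This yields the values quoted in the main text.

## B Moments of an accelerated spin

In flat space, the spin part of the stress tensor is

$$
T_S^{\mu\nu}=\int ds\,\big[\pi^{(\mu}u^{\nu)}\delta^4-\partial_\rho\big(S^{\rho(\mu}u^{\nu)}\delta^4\big)\big],\qquad \pi^\mu=S^{\mu\nu}\,\frac{du_\nu}{ds}.
$$

Set $\Omega=1$, so that the radius equals the speed $v$, and let $\gamma=(1-v^2)^{-1/2}$. For a test tensor $f_{\mu\nu}\propto e^{-i\mathfrak mt}$,

$$
\int d^3x\,T_S^{\mu\nu}f_{\mu\nu}=S\gamma\,\big[\gamma^2v\Phi+\partial_n\Phi-\Xi\big],\tag{B.1}
$$

where

$$
\Phi=v(f_{00}+f_{\lambda\lambda})+(1+v^2)f_{0\lambda},\qquad \Xi=(v\partial_t+\partial_\lambda)(f_{n0}+vf_{n\lambda}).
$$

The derivatives act only on $f_{\mu\nu}$.

Let $\mathbf m=\mathbf n+i\boldsymbol\lambda$. The linearised multipole formulae [16] identify $I_{22}$ with the choice $f_{00}=F$ and

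$$
\begin{aligned}
F&=\zeta^2\big(1-\tfrac27\mathbf x^2\big),\\
f_{0i}&=-\tfrac{20i}{21}\big(x_i\zeta^2-\tfrac25\mathbf x^2\zeta m_i\big)\big(1-\tfrac29\mathbf x^2\big),\\
f_{ij}&=F\delta_{ij}-\tfrac{10}{27}\Big[x_ix_j\zeta^2-\tfrac17\mathbf x^2\big(\delta_{ij}\zeta^2+4\zeta x_{(i}m_{j)}\big)+\tfrac{2}{35}\mathbf x^4m_im_j\Big].
\end{aligned}
$$

A point mass then has $I_{22}=my^2(1+\frac{19}{42}v^2)$. For the spin, we find

$$
\Phi=\tfrac{34}{21}v^3,\qquad \partial_n\Phi=\tfrac{20}{7}v^2-\tfrac{512}{189}v^4,\qquad \Xi=\tfrac{32}{21}v^2-\tfrac{50}{27}v^4.
$$

Equation (B.1) gives $S(\frac43v^2+\frac{10}{7}v^4)$.

For $J_{21}$, we have $f_{00}=0$, and the components in the orbital plane are

$$
f_{0i}=\tfrac12\zeta(\hat{\boldsymbol\ell}\times\mathbf x)_i\big(1-\tfrac1{14}\mathbf x^2\big),\qquad f_{ij}=-\tfrac{5i}{28}(\hat{\boldsymbol\ell}\times\mathbf x)_{(i}\big(\zeta\mathbf x-\tfrac15\mathbf x^2\mathbf m\big)_{j)}.
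$$

Now $\Phi=\frac12v^2$, $\partial_n\Phi=v+\frac34v^3$ and $\Xi=-\frac12v+\frac17v^3$. Equation (B.1) gives $S(\frac32v+\frac{13}{7}v^3)$. Restoring $\Omega$ in the two results yields (4.9).
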